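\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage[colorlinks, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[numbers]{natbib}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{A short construction of Markovian projections\\ for It\^o semimartingales with jumps}
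\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Larsson and Long says that the one-dimensional marginal laws of an It\^o semimartingale with jumps are reproduced by a solution to the martingale problem whose coefficients are the differential characteristics conditioned on the current state. We give a short, self-contained proof, assuming only that the characteristics are integrable. As in the work of Brunick and Shreve, the path is resampled along a randomly shifted grid. One $L^1$ estimate and Doob's upcrossing inequality then suffice to pass to the limit. The proof uses no superposition principle, no tightness in the Skorokhod topology and no limit theorem for characteristics.
\end{abstract}

\section{Introduction}
Let $X$ be an It\^o semimartingale. Its drift, diffusion matrix and jump measure may depend on the whole past and on additional sources of randomness. The mimicking problem asks for a process $\widehat{X}$ in which these three quantities depend only on time and the current position, and for which $\widehat{X}_t$ is distributed as $X_t$ at every time $t \geq 0$. Such a process is known as a \emph{Markovian projection} of $X$. As in \cite{LL24}, the word ``Markovian'' refers to the form of the coefficients, and neither uniqueness nor the Markov property is asserted.

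The subject goes back to Krylov \cite{Krylov} and Gy\"ongy \cite{Gyongy}, who treated continuous processes with bounded coefficients and non-degenerate noise. Brunick and Shreve \cite{BS} showed that integrability of the coefficients is enough, and their result also covers path functionals. Related theorems for controlled martingale problems are due to Bhatt and Borkar \cite{BB} and to Kurtz and Stockbridge \cite{KS}. Bentata and Cont \cite{BC} allowed jumps under boundedness, continuity and non-degeneracy assumptions. The theorem that concerns us is Larsson and Long \cite{LL24}, Theorem~3.2, which allows jumps and measurable coefficients under an integrability condition and a growth condition.

We know of two proofs of that theorem. The original one, following an idea of Lacker, Shkolnikov and Zhang \cite{LSZ}, checks that the marginal laws solve a non-local Fokker--Planck--Kolmogorov equation. The construction of the process is then left to the superposition principle of R\"ockner, Xie and Zhang \cite{RXZ}, which is where the difficulty lies. The second proof, in Larsson and Long \cite{LL25}, removes the growth condition and includes path functionals. It extends the method of \cite{BS}, in which one lifts the process together with its characteristics to a canonical space, concatenates measures on that space, shows that concatenation preserves the characteristics, proves tightness, and computes the characteristics of a limit. With jumps, the canonical space must also accommodate a measure-valued process.

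In this paper we prove the theorem directly. We keep from \cite{BS} the idea of resampling the path, given its current value, at randomized grid times. Our contribution is to show that one estimate on the resampled process, for one test function at a time, replaces all the analysis of its characteristics (Lemma~\ref{lem_resample}). The estimate comes from the continuity of translations in $L^1$. We take the limit at rational times only, where tightness is automatic because the marginal laws are fixed. The same estimate then yields both the path regularity and the martingale property of the limit. Two classical devices enter here. Recovering c\`adl\`ag paths from upcrossing bounds is Doob's method; see Meyer and Zheng \cite{MZ} for its use with weak limits and Ethier and Kurtz \cite{EK}, Section~4.3, for martingale problems. Approximating measurable coefficients in $L^1$ of the marginal laws is familiar from \cite{BS} and Trevisan \cite{Trevisan}. Like \cite{LL25}, we need no growth condition, but we do not treat the path functionals considered there.

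Section~\ref{sec2} recalls It\^o's formula and proves three lemmas. Section~\ref{sec3} contains the statement and proof of the theorem (Theorem~\ref{thm_mp}). Section~\ref{sec4} gives two examples, one on the growth condition and one on the need to shift the grid.

The process $X$ is defined on a filtered probability space $(\Omega, \mathcal{F}, (\mathcal{F}_t)_{t \geq 0}, \PP)$ with the usual conditions. Other processes may live on other spaces, where we still write $\PP$ and $\E$. Our notation is as follows:
\begin{itemize}[nosep]
\item $\R_+ = [0, \infty)$ and $\Q_+ = \Q \cap \R_+$. ``A.e.\ $t$'' refers to Lebesgue measure.

\item $\mathbb{S}_+^d$ is the cone of symmetric positive semi-definite $d \times d$ matrices.

\item $\DD$ is the Skorokhod space of c\`adl\`ag paths $y: \R_+ \to \R^d$.

\item $\mathcal{M}$ is the space of finite Borel measures on $\R^d \setminus \{0\}$, with the weak topology.

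\item $C_c^2(\R^d)$ is the space of compactly supported $C^2$ functions, and $\lVert f \rVert_{C^2} = \lVert f \rVert_\infty + \lVert \nabla f \rVert_\infty + \lVert \nabla^2 f \rVert_\infty$.

\item $\chi_R(x) = \chi(x/R)$ for $R \geq 1$, where $\chi: \R^d \to [0, 1]$ is a fixed smooth function equal to $1$ on $\{|x| \leq 1\}$ and to $0$ on $\{|x| \geq 2\}$.
\end{itemize}

\section{Prerequisites and Preliminary Results}\label{sec2}
From measure theory we use Prokhorov's theorem, the Ionescu-Tulcea construction of Markov chains, and the existence of regular conditional laws for random elements of Polish spaces; see \cite{Kal}. We also use that $\DD$ and $\mathcal{M}$ are Polish, with Borel $\sigma$-algebras generated by the evaluation maps $y \mapsto y_t$ and $m \mapsto m(\Gamma)$ respectively; see \cite{JS}, Theorem~VI.1.14, and \cite{KalRM}, Section~4.1.

\subsection{Differential Characteristics}\label{sec_dc}
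Fix $r > 0$ and the truncation function $h(x) = x \bm{1}_{\{|x| \leq r\}}$. A transition kernel to $\R^d$ is called a \emph{L\'evy} transition kernel if each of its measures integrates $1 \land |\xi|^2$ and does not charge $0$.

\begin{definition}
A c\`adl\`ag $\R^d$-valued semimartingale $X$ is an \emph{It\^o semimartingale} with \emph{differential characteristics} $(\beta, \alpha, \kappa)$ if its characteristics relative to $h$ (\cite{JS}, Chapter~II.2) are $\int_0^\cdot \beta_t \,dt$, $\int_0^\cdot \alpha_t \,dt$ and $\kappa_t(d\xi) \,dt$. Here $\beta$ and $\alpha$ are predictable processes with values in $\R^d$ and $\mathbb{S}_+^d$, and $\kappa$ is a predictable L\'evy transition kernel from $\Omega \times \R_+$ to $\R^d$.
\end{definition}

We regard the triplet as a single measurable process
\begin{equation}\label{def_Z}
	Z_t \coloneqq \bigl(\beta_t,\, \alpha_t,\, (1 \land |\xi|^2) \,\kappa_t(d\xi)\bigr)
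\end{equation}
with values in the Polish space $\mathcal{T} \coloneqq \R^d \times \mathbb{S}_+^d \times \mathcal{M}$. For $z = (z_1, z_2, z_3) \in \mathcal{T}$ and $f \in C_c^2(\R^d)$, put $|z| \coloneqq |z_1| + |z_2| + z_3(\R^d \setminus \{0\})$ and
\begin{equation*}
	\Lambda f(x, z) \coloneqq z_1 \cdot \nabla f(x) + \frac{1}{2} \mathrm{tr}(z_2 \nabla^2 f(x)) + \int \frac{f(x + \xi) - f(x) - \nabla f(x) \cdot h(\xi)}{1 \land |\xi|^2} \,z_3(d\xi).
\end{equation*}
This is measurable in $(x, z)$ and linear in $z$. By Taylor's formula the integrand is bounded, and there is a constant $C = C(d, r)$ with
\begin{equation}\label{Lambda_bdd}
	|\Lambda f(x, z)| \leq C \lVert f \rVert_{C^2} |z|.
\end{equation}
The next proposition is the only place where stochastic calculus is used.

\begin{proposition}\label{prop_ito}
Suppose $\E \int_0^T |Z_t| \,dt < \infty$ for all $T > 0$. For $f \in C_c^2(\R^d)$, let $\gamma_f(t) \coloneqq \E|\Lambda f(X_t, Z_t)|$. Then:
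\begin{enumerate}[label=(\roman*), nosep]
\item $\gamma_f$ is locally integrable, and $f(X) - \int_0^\cdot \Lambda f(X_u, Z_u) \,du$ is a martingale,

\item $\int_0^T \gamma_{\chi_R}(t) \,dt \to 0$ as $R \to \infty$, for all $T > 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Local integrability follows from \eqref{Lambda_bdd}. The process in (i) is a local martingale by It\^o's formula (\cite{JS}, Theorem~II.2.42). On $[0, T]$ it is dominated by the integrable variable $\lVert f \rVert_\infty + C \lVert f \rVert_{C^2} \int_0^T |Z_u| \,du$, so it is a martingale. For $R > |x| + 1$ we have $|\Lambda \chi_R(x, z)| \leq z_3(\{|\xi| > R - |x|\})$, which tends to $0$. Since $\lVert \chi_R \rVert_{C^2} \leq \lVert \chi \rVert_{C^2}$, (ii) follows from \eqref{Lambda_bdd} and dominated convergence.
\end{proof}

\subsection{Key Lemmas}
The first lemma is a routine form of disintegration. We will use it twice, to resample the path and to define the coefficients.

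\begin{lemma}\label{lem_cond}
Let $X$ be an $\R^d$-valued c\`adl\`ag process, and $W$ be a measurable process with values in a Polish space $S$. Then there is a probability kernel $K$ from $\R_+ \times \R^d$ to $S$ such that, for a.e.\ $t$, $K(t, X_t, \cdot)$ is a conditional law of $W_t$ given $X_t$.
\end{lemma}

\begin{proof}
On $\R_+ \times \Omega$ with the probability measure $e^{-t} dt \otimes \PP$, let $K$ be a regular conditional law of $(t, \omega) \mapsto W_t(\omega)$ given $(t, \omega) \mapsto (t, X_t(\omega))$. For Borel sets $\Gamma \subseteq \R^d$ and $\Gamma' \subseteq S$, the two sides of
\begin{equation*}
	\E[\bm{1}_\Gamma(X_t) K(t, X_t, \Gamma')] = \PP(X_t \in \Gamma,\, W_t \in \Gamma')
\end{equation*}
have the same $e^{-t} dt$-integral over every Borel set of times, so they agree for a.e.\ $t$. One null set serves for all $\Gamma$, $\Gamma'$ in countable generating algebras, and hence for all Borel sets by the monotone class theorem.
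\end{proof}

For $s \geq 0$, let $\cC_s$ be the set of functions
\begin{equation*}
	G(y) = g(y_{q_1}, \dots, y_{q_m}),\quad
	q_1, \dots, q_m \in \Q \cap [0, s],\quad
	g \text{ continuous},\ |g| \leq 1.
\end{equation*}
They can be evaluated on paths indexed by $\R_+$ or by $\Q_+$. The second lemma is the main step of the proof.

\begin{lemma}\label{lem_resample}
Let $X$ be an $\R^d$-valued c\`adl\`ag adapted process. There are c\`adl\`ag processes $Y^n$, $n \geq 1$, with the same one-dimensional marginal laws as $X$ and with the following property. Let $f$ be a bounded continuous function, and $A$ be a measurable process with $\E \int_0^T |A_u| \,du < \infty$ for all $T$, such that $f(X) - \int_0^\cdot A_u \,du$ is a martingale. Let $\ell$ be a measurable function with $\ell(u, X_u) = \E[A_u \,|\, X_u]$ for a.e.\ $u$. Then for all $0 \leq s < t$ and $G \in \cC_s$,
\begin{equation}\label{resample_rslt}
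	\lim_{n \to \infty} \E\biggl[G(Y^n) \biggl(f(Y^n_t) - f(Y^n_s) - \int_s^t \ell(u, Y^n_u) \,du\biggr)\biggr] = 0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Construction.} Let $K$ be the kernel of Lemma~\ref{lem_cond} for $S = \DD$, with $W_t$ equal to the whole path $X$ for every $t$. Put $\delta = 1/n$. For $\theta \in (0, \delta]$, consider the grid $t_0 = 0$, $t_i = \theta + (i - 1)\delta$ for $i \geq 1$. Under $\PP^\theta$, let $X^0, X^1, \dots$ be the Markov chain in $\DD$ in which $X^0$ has the law of $X$ and $X^i$ is drawn from $K(t_i, X^{i-1}_{t_i}, \cdot)$. Define the c\`adl\`ag process
\begin{equation*}
	Y^n_u \coloneqq X^i_u,\quad u \in [t_i, t_{i+1}).
\end{equation*}
Since $K$ is a kernel, $\PP^\theta$ is measurable in $\theta$. We draw $\theta$ uniformly from $(0, \delta]$, so that expectations involving $Y^n$ are given by $\frac{1}{\delta} \int_0^\delta \E^\theta[\,\cdot\,] \,d\theta$.

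For a.e.\ $\theta$, the conclusion of Lemma~\ref{lem_cond} holds at all the times $t_1, t_2, \dots$. For such $\theta$, induction on $i$ shows that under $\PP^\theta$ each $X^i$ has the law of $X$, and that $X^i_{t_i} = X^{i-1}_{t_i}$ a.s. Thus $Y^n = X^i$ on the \emph{closed} interval $[t_i, t_{i+1}]$ a.s., and $Y^n_u$ has the law of $X_u$ for every $u$. The last property survives averaging over $\theta$.

\emph{Estimate.} Fix $f$, $A$, $\ell$, $s$, $t$ and $G$. Write
\begin{equation*}
	N_{u, u'}(y) \coloneqq f(y_{u'}) - f(y_u) - \int_u^{u'} \ell(v, y_v) \,dv,\qquad
	B_u \coloneqq A_u - \ell(u, X_u).
\end{equation*}
Since $\E|\ell(u, X_u)| \leq \E|A_u|$ for a.e.\ $u$, the variable $N_{u, u'}$ is a.s.\ defined and integrable along any c\`adl\`ag process with the marginal laws of $X$, and $\E \int_0^T |B_u| \,du < \infty$ for all $T$. Let
\begin{equation*}
	\varepsilon_n \coloneqq \sup_{0 \leq v \leq \delta} \E\biggl[|N_{s, s+v}(X)| + |N_{t, t+v}(X)| + \int_s^t |B_{u+v} - B_u| \,du\biggr].
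\end{equation*}
As $v \downarrow 0$, the expression in brackets tends to $0$ a.s., by right-continuity of $X$ and continuity of translations in $L^1(du)$. By dominated convergence, $\varepsilon_n \to 0$.

For a.e.\ $u$ we have $\E[B_u \,|\, X_u] = 0$. For such $u$, the martingale hypothesis gives
\begin{equation}\label{one_cell}
	\E[N_{u, u+\delta}(X) \,|\, X_u]
	= \E\biggl[\int_0^\delta B_{u+v} \,dv \,\bigg|\, X_u\biggr]
	= \E\biggl[\int_0^\delta (B_{u+v} - B_u) \,dv \,\bigg|\, X_u\biggr].
\end{equation}
Discarding a further null set of $\theta$, we may assume that \eqref{one_cell} holds at $u = t_1, t_2, \dots$. If $t_i > s$, then $G(Y^n)$ is a function of $X^0, \dots, X^{i-1}$. Conditioning on these paths, and recalling that $X^{i-1}_{t_i}$ has the law of $X_{t_i}$, we obtain
\begin{equation}\label{cell_bdd}
	\bigl|\E^\theta[G(Y^n) N_{t_i, t_{i+1}}(Y^n)]\bigr|
	\leq \E\bigl|\E[N_{t_i, t_i + \delta}(X) \,|\, X_{t_i}]\bigr|
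	\leq \int_0^\delta \E|B_{t_i + v} - B_{t_i}| \,dv.
\end{equation}
Let $s'$ and $t'$ be the first grid points strictly after $s$ and $t$. Then
\begin{equation*}
	N_{s, t} = N_{s, s'} - N_{t, t'} + \sum_{i:\, s < t_i \leq t} N_{t_i, t_{i+1}}.
\end{equation*}
Each of $[s, s']$ and $[t, t']$ lies in one closed grid interval, on which $Y^n$ is distributed as $X$. So the first two terms, evaluated at $Y^n$, each have $L^1(\PP^\theta)$-norm at most $\varepsilon_n$. We bound the other terms by \eqref{cell_bdd} and average over $\theta$. As $\theta$ runs over $(0, \delta]$, the points $t_1, t_2, \dots$ cover $(0, \infty)$ exactly once. Therefore
\begin{equation*}
	\bigl|\E[G(Y^n) N_{s, t}(Y^n)]\bigr|
	\leq 2\varepsilon_n + \frac{1}{\delta} \int_s^t \int_0^\delta \E|B_{u+v} - B_u| \,dv \,du
	\leq 3\varepsilon_n. \qedhere
\end{equation*}
\end{proof}

The third lemma is Doob's regularization argument, arranged so that it also rules out explosion. For a process $(Y_q)_{q \in \Q_+}$ and real $s \geq 0$, write $\cG_s \coloneqq \sigma(Y_q: q \in \Q \cap [0, s])$. The variables $G(Y)$, $G \in \cC_s$, are $L^1$-dense among the $\cG_s$-measurable variables with values in $[-1, 1]$.

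\begin{lemma}\label{lem_reg}
Let $(Y_q)_{q \in \Q_+}$ be an $\R^d$-valued process. Suppose that for each $f \in C_c^2(\R^d)$ there is a locally integrable function $\gamma_f \geq 0$ such that
\begin{equation}\label{reg_asm}
	\bigl|\E[G(Y) (f(Y_t) - f(Y_s))]\bigr| \leq \int_s^t \gamma_f(u) \,du,\quad
	\forall\, s < t \text{ in } \Q_+,\ G \in \cC_s,
\end{equation}
and that $\int_0^T \gamma_{\chi_R}(u) \,du \to 0$ as $R \to \infty$ for all $T$. Then, almost surely, the limit $\widehat{X}_t \coloneqq \lim_{q \downarrow t,\, q > t} Y_q$ exists in $\R^d$ for every $t \geq 0$, and $t \mapsto \widehat{X}_t$ is c\`adl\`ag.
\end{lemma}

\begin{proof}
Fix $T \in \mathbb{N}$, levels $c < c'$ and rationals $0 = q_0 < \dots < q_m = T$. Let $U$ be the number of passages of $f(Y_{q_0}), \dots, f(Y_{q_m})$ from $(-\infty, c]$ to $[c', \infty)$. Let $H_i = 1$ if by time $q_i$ this sequence has visited $(-\infty, c]$ without visiting $[c', \infty)$ afterwards, and $H_i = 0$ otherwise. Then
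\begin{equation*}
	(c' - c) U \leq \sum_{i < m} H_i \bigl(f(Y_{q_{i+1}}) - f(Y_{q_i})\bigr) + (c - f(Y_T))^+,
\end{equation*}
because each completed passage adds at least $c' - c$ to the sum, and an unfinished one adds at least $f(Y_T) - c$. By density, \eqref{reg_asm} applies on $[q_i, q_{i+1}]$ with $H_i$ in place of $G(Y)$. Hence
\begin{equation}\label{upcross}
	(c' - c) \,\E[U] \leq \int_0^T \gamma_f(u) \,du + \E[(c - f(Y_T))^+].
\end{equation}
By monotone convergence, \eqref{upcross} also holds when $U$ counts upcrossings along all of $\Q \cap [0, T]$.

First take $f = \chi_R$, $c = 0$ and $c' = 1$, so that the last term of \eqref{upcross} vanishes. If $|Y_q| > 2R$ for some $q \leq T$ while $|Y_T| \leq R$, then $U \geq 1$. Thus
\begin{equation*}
	\PP\Bigl(\sup_{q \leq T} |Y_q| > 2R\Bigr)
	\leq \PP(|Y_T| > R) + \int_0^T \gamma_{\chi_R}(u) \,du \to 0,\quad R \to \infty,
\end{equation*}
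and $Y$ is a.s.\ bounded on $\Q \cap [0, T]$. Next take $f(x) = x_j \chi_R(x)$ for $1 \leq j \leq d$ and $R \in \mathbb{N}$. It follows that, almost surely, each coordinate of $Y$ makes finitely many upcrossings of each rational interval up to each time $T$. Such a path has finite one-sided limits along the rationals at every real time, and its right limits form a c\`adl\`ag function.
\end{proof}

\section{Main Results}\label{sec3}
We begin with the martingale problem. Let $b: \R_+ \times \R^d \to \R^d$ and $a: \R_+ \times \R^d \to \mathbb{S}_+^d$ be measurable, and let $k$ be a L\'evy transition kernel from $\R_+ \times \R^d$ to $\R^d$. For $f \in C_c^2(\R^d)$, set
\begin{equation}\label{operator}
\begin{split}
	\cL_t f(x) \coloneqq b(t, x) \cdot \nabla f(x) &+ \frac{1}{2} \mathrm{tr}(a(t, x) \nabla^2 f(x))\\
	&+ \int_{\R^d} \bigl(f(x + \xi) - f(x) - \nabla f(x) \cdot h(\xi)\bigr) \,k(t, x, d\xi).
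\end{split}
\end{equation}

\begin{definition}[Martingale Problem]
An $\R^d$-valued c\`adl\`ag process $\widehat{X}$ \emph{solves the martingale problem} for $\cL$ if, for every $f \in C_c^2(\R^d)$,
\begin{equation*}
	M^f_t \coloneqq f(\widehat{X}_t) - f(\widehat{X}_0) - \int_0^t \cL_u f(\widehat{X}_u) \,du
\end{equation*}
is a.s.\ well-defined and is a martingale for the filtration $\widehat{\mathcal{F}}_t \coloneqq \bigcap_{t' > t} \sigma(\widehat{X}_u: u \leq t')$.
\end{definition}

The law of such a process on $\DD$ is a martingale solution in the sense of \cite{LL24}, Definition~3.1. The result to be proved is the following.

\begin{theorem}[Markovian Projection; cf.\ \cite{LL24}, Theorem~3.2, and \cite{LL25}]\label{thm_mp}
Let $X$ be an It\^o semimartingale in $\R^d$ whose differential characteristics $(\beta, \alpha, \kappa)$, relative to $h(x) = x \bm{1}_{\{|x| \leq r\}}$ with $r > 0$, satisfy
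\begin{equation}\label{mp_asm}
	\E\biggl[\int_0^T \biggl(|\beta_t| + |\alpha_t| + \int_{\R^d} 1 \land |\xi|^2 \,\kappa_t(d\xi)\biggr) \,dt\biggr] < \infty,\quad
	\forall\, T > 0.
\end{equation}
Then there are measurable functions $b: \R_+ \times \R^d \to \R^d$ and $a: \R_+ \times \R^d \to \mathbb{S}_+^d$, and a L\'evy transition kernel $k$ from $\R_+ \times \R^d$ to $\R^d$, such that for a.e.\ $t \geq 0$,
\begin{equation}\label{mp_condexp}
\begin{split}
	b(t, X_{t-}) &= \E[\beta_t \,|\, X_{t-}],\\
	a(t, X_{t-}) &= \E[\alpha_t \,|\, X_{t-}],\\
	\int_\Gamma 1 \land |\xi|^2 \,k(t, X_{t-}, d\xi)
	&= \E\biggl[\int_\Gamma 1 \land |\xi|^2 \,\kappa_t(d\xi) \,\bigg|\, X_{t-}\biggr],\quad
	\forall\, \Gamma \in \mathcal{B}(\R^d).
\end{split}
\end{equation}
For any such $(b, a, k)$, the martingale problem for the operator \eqref{operator} has a solution $\widehat{X}$ such that $\widehat{X}_t$ and $X_t$ have the same law for every $t \geq 0$.
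\end{theorem}

\begin{remark}
In \cite{LL24}, the existence of $\widehat{X}$ is asserted under the additional hypothesis that
\begin{equation}\label{grow_cond}
	\frac{|b(t, x)|}{1 + |x|} + \frac{|a(t, x)|}{1 + |x|^2}
	+ \int_{\R^d} \biggl(\frac{\bm{1}_{\{|\xi| < r\}} |\xi|^2}{1 + |x|^2} + \bm{1}_{\{|\xi| \geq r\}} \log\biggl(1 + \frac{|\xi|}{1 + |x|}\biggr)\biggr) k(t, x, d\xi)
\end{equation}
is bounded in $(t, x)$. This is the hypothesis of the superposition principle in \cite{RXZ}, and it plays no role below.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_mp}]
Let $\mu_t$ be the law of $X_t$. Let $Z$ be as in \eqref{def_Z} and $\gamma_f$ as in Proposition~\ref{prop_ito}, whose hypothesis is \eqref{mp_asm}. A c\`adl\`ag path has countably many jumps, so by Fubini's theorem $X_t = X_{t-}$ a.s.\ for a.e.\ $t$. We may therefore read \eqref{mp_condexp} with $X_t$ in place of $X_{t-}$.

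\emph{Step 1: the coefficients.} Let $K$ be the kernel of Lemma~\ref{lem_cond} for $S = \mathcal{T}$ and $W = Z$. Define $(b, a, k)$ by taking the componentwise mean,
\begin{equation*}
	\bigl(b(t, x),\, a(t, x),\, (1 \land |\xi|^2) \,k(t, x, d\xi)\bigr) \coloneqq \int_{\mathcal{T}} z \,K(t, x, dz),\qquad
	k(t, x, \{0\}) \coloneqq 0,
\end{equation*}
whenever $\int |z| \,K(t, x, dz) < \infty$, and let all three be zero otherwise. Then $b$ and $a$ are measurable, $a$ is $\mathbb{S}_+^d$-valued, and $k$ is a L\'evy transition kernel. For a.e.\ $t$ we have $\E \int |z| \,K(t, X_t, dz) = \E|Z_t| < \infty$, and \eqref{mp_condexp} follows. Since $\Lambda f(x, z)$ is linear in $z$, we also get, for a.e.\ $t$ and each $f \in C_c^2(\R^d)$,
\begin{equation}\label{L_condexp}
	\cL_t f(X_t) = \int_{\mathcal{T}} \Lambda f(X_t, z) \,K(t, X_t, dz) = \E[\Lambda f(X_t, Z_t) \,|\, X_t],
\end{equation}
and consequently
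\begin{equation}\label{L_bdd}
	\int_{\R^d} |\cL_t f| \,d\mu_t \leq \gamma_f(t).
\end{equation}
Any other triplet satisfying \eqref{mp_condexp} agrees with this one $\mu_t$-a.e.\ for a.e.\ $t$, as one sees by letting $\Gamma$ range over a countable generating algebra. So \eqref{L_condexp} and \eqref{L_bdd} hold for every such triplet.

\emph{Step 2: the process.} Let $Y^n$ be the processes of Lemma~\ref{lem_resample}. By Proposition~\ref{prop_ito}(i) and \eqref{L_condexp}, that lemma applies with $A_u = \Lambda f(X_u, Z_u)$ and $\ell(u, x) = \cL_u f(x)$. Thus, for all $f \in C_c^2(\R^d)$, real $0 \leq s < t$ and $G \in \cC_s$,
\begin{equation}\label{approx_mp}
	\lim_{n \to \infty} \E\biggl[G(Y^n) \biggl(f(Y^n_t) - f(Y^n_s) - \int_s^t \cL_u f(Y^n_u) \,du\biggr)\biggr] = 0.
\end{equation}
As $Y^n_u$ has law $\mu_u$, \eqref{L_bdd} and \eqref{approx_mp} give
\begin{equation}\label{increments}
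	\limsup_{n \to \infty} \bigl|\E[G(Y^n) (f(Y^n_t) - f(Y^n_s))]\bigr| \leq \int_s^t \gamma_f(u) \,du.
\end{equation}
The laws of $(Y^n_q)_{q \in \Q_+}$ are tight on the countable product $(\R^d)^{\Q_+}$, because the law of each coordinate does not depend on $n$. We pass once and for all to a subsequence that converges in law, and call the limit $(Y_q)_{q \in \Q_+}$. By \eqref{increments} it satisfies \eqref{reg_asm}. In view of Proposition~\ref{prop_ito}(ii), Lemma~\ref{lem_reg} provides the c\`adl\`ag process $\widehat{X}$ of right limits of $Y$; we set $\widehat{X} = 0$ on the exceptional null set. Since $Y_q$ has law $\mu_q$ and $X$ is right-continuous, $\widehat{X}_t$ has law $\mu_t$ for every $t \geq 0$. In particular, by \eqref{L_bdd}, each $M^f$ is well-defined and has an integrable supremum on bounded time intervals.

\emph{Step 3: the martingale property.} Fix $s \geq 0$ and $G \in \cC_s$. We claim that
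\begin{equation}\label{claim}
	\lim_{n \to \infty} \E[G(Y^n) \varphi(Y^n_u)] = \E[G(Y) \varphi(\widehat{X}_u)],\quad
	\forall\, u \geq s,\ \varphi \in L^1(\mu_u).
\end{equation}
All these expectations are linear functionals of norm at most $1$ on $L^1(\mu_u)$, so it suffices to treat $\varphi$ in the dense subspace $C_c^2(\R^d)$. For rational $q > u$, convergence in law gives $\E[G(Y^n) \varphi(Y^n_q)] \to \E[G(Y) \varphi(Y_q)]$. Combining this with \eqref{increments} on $[u, q]$, which applies since $\cC_s \subseteq \cC_u$, we find
\begin{equation*}
	\limsup_{n \to \infty} \bigl|\E[G(Y^n) \varphi(Y^n_u)] - \E[G(Y) \varphi(\widehat{X}_u)]\bigr|
	\leq \int_u^q \gamma_\varphi(v) \,dv + \E|\varphi(Y_q) - \varphi(\widehat{X}_u)|.
\end{equation*}
Letting $q \downarrow u$ proves \eqref{claim}.

Now let $f \in C_c^2(\R^d)$ and $t > s$. In \eqref{approx_mp}, apply \eqref{claim} with $\varphi = f$ at the times $s$ and $t$, and with $\varphi = \cL_u f$ at a.e.\ $u \in [s, t]$. By \eqref{L_bdd}, Fubini's theorem and dominated convergence apply to the $du$-integral, and we get $\E[G(Y)(M^f_t - M^f_s)] = 0$. Since $s$ and $G$ were arbitrary,
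\begin{equation*}
	\E[M^f_t - M^f_s \,|\, \cG_s] = 0,\quad \forall\, 0 \leq s < t.
\end{equation*}
Finally, if $s < s' < t$, then $\widehat{\mathcal{F}}_s \subseteq \cG_{s'}$ up to null sets, so $\E[M^f_t - M^f_{s'} \,|\, \widehat{\mathcal{F}}_s] = 0$. As $s' \downarrow s$ we have $M^f_{s'} \to M^f_s$ in $L^1$. Hence $M^f$ is an $(\widehat{\mathcal{F}}_t)$-martingale.
\end{proof}

Steps 2 and 3 see the characteristics only through Proposition~\ref{prop_ito} and the identity \eqref{L_condexp}. The drift, diffusion and jump terms are never separated, and the characteristics of $Y^n$ are never computed. This is why the jumps, and the discontinuity of $h$, cause no extra work in the limit.

\section{Examples}\label{sec4}
The two examples below are not needed for the proof. The first shows that integrability does not imply the growth condition of \cite{LL24}. The second shows that the shift in Lemma~\ref{lem_resample} cannot be omitted.

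\subsection{Mixed Poisson Processes.}
Let $\eta > 0$ be $\mathcal{F}_0$-measurable with $\E[\eta] < \infty$ and $\E[\eta^2] = \infty$, and let $X$ be a counting process with constant intensity $\eta$. For $r < 1$ its differential characteristics are $(0, 0, \eta \delta_1)$, so \eqref{mp_asm} holds. Bayes' formula gives
\begin{equation*}
	k(t, x, d\xi) = \frac{\E[\eta^{x+1} e^{-\eta t}]}{\E[\eta^x e^{-\eta t}]} \,\delta_1(d\xi),\quad
	t > 0,\ x = 0, 1, 2, \dots.
\end{equation*}
At $x = 1$ the ratio tends to infinity as $t \downarrow 0$. Since $\PP(X_t = 1) > 0$ for all $t > 0$, the expression \eqref{grow_cond} is unbounded for every version of $k$, and this remains true for any choice of $r$.

\subsection{Resampling on a Fixed Grid.}
Let $F \subset [1, 2]$ be a compact set of positive Lebesgue measure that contains no rational number. Let $\eta$ be uniform on $\{-1, 1\}$ and $\zeta$ be an independent standard normal variable, both $\mathcal{F}_0$-measurable. Consider the process
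\begin{equation*}
	X_t = \bigl(\eta \operatorname{dist}(t, F),\, \zeta + \eta t\bigr)
\end{equation*}
in $\R^2$. It has bounded drift and $\alpha = 0$, $\kappa = 0$. At a rational time $t$ we have $\operatorname{dist}(t, F) > 0$, so $X_t$ determines $(\eta, \zeta)$ and hence the whole path. Resampling from the conditional laws at the times $i/n$ therefore returns $X$ itself, for every $n$.

However, $X$ does not solve the martingale problem for $\cL$. For $t \in F$ its first coordinate vanishes, so for a.e.\ $t \in F$ the second coordinate of the projected drift is
\begin{equation*}
	b_2(t, X_t) = \E[\eta \,|\, \zeta + \eta t] = \tanh\bigl(t(\zeta + \eta t)\bigr) \neq \eta.
\end{equation*}
Along $X$, each $M^f$ is continuous and of finite variation, so it can be a martingale only if it vanishes. Taking $f(x) = x_2 \chi_R(x)$ for $R \in \mathbb{N}$, this would force $b_2(t, X_t) = \eta$ for a.e.\ $t$, a contradiction.

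\end{document}
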